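\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\1}{{\bf 1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the isomorphism theorem for $V_L^+$]
{A short proof of the isomorphism theorem for the vertex operator algebras $V_L^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Shimakura's theorem that the vertex
operator algebra $V_L^+$ determines the even lattice $L$, except that $E_8^2$
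and $D_{16}^+$ give the same algebra. The proof consists of a conjugacy
argument for two involutions and a parity count. It needs neither fusion rules
nor codes.
\end{abstract}

\maketitle

\section*{Introduction}
An even lattice $L$ gives rise to two vertex operator algebras (VOAs): the
lattice VOA $V_L$, and the even part $V_L^+$ of the decomposition
$V_L=V_L^+\oplus V_L^-$ under a lift of $-1$ (\cite{Bo,FLM}). The first
determines $L$, and the second almost does. Shimakura found in \cite{Sh06} that
$V_{E_8^2}^+\cong V_{D_{16}^+}^+$, and he proved in \cite[Theorem 3.9]{Sh12}
that
$$V_L^+\cong V_N^+\quad\Longleftrightarrow\quad
L\cong N\ \text{ or }\ \{L,N\}=\{E_8^2,D_{16}^+\}.$$
Analogues for lattices constructed from codes can be found in
\cite{KKM,Sh12,Ko}.

The proof in \cite{Sh12}, the only earlier one known to us, locates $V_N^-$ in
the list of irreducible $V_L^+$-modules (\cite{DN2,AD}) and then works out, case
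by case, what $L$ must look like. This takes the fusion rules of $V_L^+$
(\cite{ADL}), a characterization of Construction B for lattices (\cite{Sh06})
and another for binary codes, and several enumerations in ranks $8$ and $16$.

\medskip

In this article, we prove the same theorem (Theorem \ref{Main}) from the list of
irreducible modules, without any of these further tools (see Table \ref{Tab}).
We also give a direct proof of the companion theorem \cite[Theorem 3.10]{Sh12}
on isomorphisms $V_L^+\cong V_N$ (Theorem \ref{Mixed}).

Our method is to use the symmetry between $L$ and $N$. Identify $V_L^+$ with
$V_N^+$, and call this VOA $W$. Each of the two lattices divides the irreducible
$W$-modules into an untwisted and a twisted type.

(i): Suppose that $V_N^-$ is of untwisted type for $L$. Unless
$V_N^-\cong V_L^-$, the VOAs $V_L$ and $V_N$ are the fixed points of two
involutions of a single lattice VOA. Each involution acts as $-1$ on a Cartan
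subalgebra fixed by the other. So they are conjugate, and $L\cong N$.

(ii): Suppose that $L\not\cong N$, and count the orbit of $V_N^-$ under
$\Aut(W)$ in two ways. Seen from $L$, it consists by (i) of all modules of
twisted type with lowest weight $1$. This forces the rank to be $8$ or $16$, and
the size of the orbit to be a power of $2$ equal to $|L^*/L|$. Seen from $N$, it
consists of $V_N^-$ and some pairs $V_{\lambda+N}^\pm$, so its size is odd.
Hence $L$ is unimodular.

\begin{table}[ht]
\caption{What the two proofs use, besides the list of modules}\label{Tab}
\begin{tabular}{|p{2cm}|p{5.6cm}|p{3.5cm}|}
\hline
Type of $V_N^-$ & \cite{Sh12} & This article\\ \hline\hline
untwisted & characters; fusion rules; characterization of Construction B;
triality & characters; conjugacy of lifts of $-1$\\ \hline
twisted & in addition: overlattices of $\sqrt2E_8$; embeddings in unimodular
lattices and self-dual codes; Construction B for Kleinian codes; Kleinian codes
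of length $4$ & in addition: the parity of one orbit\\ \hline
\end{tabular}
\end{table}

The idea of viewing $V_N^-$ as a $V_L^+$-module is taken from \cite{Sh12}, and
that of studying its orbit from \cite{Sh04,Sh06}. The closest precedent for (ii)
is \cite[Section 4]{Sh06}, where orbits containing modules of twisted type are
analyzed by means of fusion rules and theta series. The pair of involutions in
(i) is the one underlying the triality of \cite[Chapter 11]{FLM}. Our
contribution is the pair of arguments (i) and (ii). The auxiliary lemmas are
essentially known; we indicate their sources and include their proofs.

\section{Preliminaries}
This section fixes the notation and collects the standard facts that we use.

\subsection{Lattices}
All lattices are positive-definite and of rank $n\ge1$. We write $L^*$ for the
dual of $L$, and $\Theta_{x+L}(q)=\sum_{v\in x+L}q^{(v,v)/2}$. A {\it root} is a
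vector $\alpha$ with $(\alpha,\alpha)=2$, and a {\it frame} is a set of $n$
mutually orthogonal roots. Set
$$D_m=\Big\{x\in\Z^m\ \Big|\ \sum x_i\in2\Z\Big\},\qquad
D_m^+=D_m+\Z(\tfrac12,\dots,\tfrac12),\qquad E_8=D_8^+.$$
Up to isomorphism, the even unimodular lattices of rank $8$ or $16$ are $E_8$,
$E_8^2$ and $D_{16}^+$ (see \cite{CS}).

\subsection{Vertex operator algebras}
All VOAs are over $\C$ and of CFT type, that is, $V=\bigoplus_{m\ge0}V_m$ with
$V_0=\C\1$. Isomorphisms preserve the conformal vector $\omega$. We write
$Y(v,z)=\sum_m v(m)z^{-m-1}$, so that $\omega(1)$ is the weight operator. The
space $V_1$ is a Lie algebra under $[u,v]=u(0)v$, and $\exp(u(0))\in\Aut(V)$ for
$u\in V_1$. A {\it Cartan subalgebra} is a nilpotent subalgebra equal to its
normalizer. By the conjugacy theorem \cite[Section 16]{Hu}, $\Aut(V)$ is
transitive on the Cartan subalgebras of $V_1$.

For $g\in\Aut(V)$, let $V^g$ be the fixed-point subVOA. For a $V$-module $X$,
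let $X\circ g$ be the module with vertex operators $Y_X(gv,z)$. It has the same
character $\ch_X(q)=q^{-c/24}\sum_m\dim X_m\,q^m$ as $X$, where $c$ is the
central charge. In this way $\Aut(V)$ permutes the isomorphism classes $[X]$ of
irreducible modules.

A bilinear form on $V$ is {\it invariant} (\cite{FHL}) if
\begin{equation}\label{Inv}
\langle Y(u,z)v,w\rangle=
\langle v,Y(e^{z\omega(2)}(-z^{-2})^{\omega(1)}u,z^{-1})w\rangle,
\end{equation}
and $V$ is {\it self-dual} if it has a non-degenerate invariant form. Different
weight spaces are then orthogonal, and we normalize the form by
$\langle\1,\1\rangle=1$. Taking $v=\1$ in (\ref{Inv}) shows that the form is
determined by $Y$. Hence the two eigenspaces of an involution $g$ are
orthogonal, and $V^g$ is again self-dual.

\begin{lem}[cf.\ \cite{DGM,DM}]\label{Ext}
Let $W\oplus A$ and $W\oplus B$ be self-dual $\Z_2$-graded VOAs with the same
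even part $W$. If $A$ and $B$ are isomorphic irreducible $W$-modules, then the
identity of $W$ extends to an isomorphism of these VOAs which maps $A$ onto $B$.
\end{lem}
\begin{proof}
The two forms agree on $W$. By Schur's lemma, we can scale a module isomorphism
$A\to B$ so that it preserves the forms. Let $w\in W$ and $a,a'\in A$. The
resulting map $W\oplus A\to W\oplus B$ respects $Y(w,z)$. It respects $Y(a,z)w$
by skew-symmetry, and then $Y(a,z)a'\in W$ by (\ref{Inv}).
\end{proof}

\subsection{Lattice VOAs and their involutions}
We refer to \cite{FLM} for the construction of $V_L$. Let $L$ be an even
lattice, let $\h_L=\C\otimes_\Z L$, and let $\hat L\to L$, $a\mapsto\bar a$, be
the central extension by $\langle\kappa\rangle\cong\Z_2$ with commutator
$\kappa^{(\alpha,\beta)}$. Choose a preimage $e^\alpha$ of each $\alpha\in L$.
Then
$$V_L=\bigoplus_{\alpha\in L}M(1)\otimes e^\alpha$$
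is a VOA of central charge $n$, where $M(1)$ is the Heisenberg VOA of $\h_L$. It
is self-dual (\cite{Bo,Li}). We identify $h\in\h_L$ with $h(-1)\1\in(V_L)_1$.
Then $h(1)h'=(h,h')\1$, and $\omega=\frac12\sum_i h_i(-1)^2\1$ for an
orthonormal basis $\{h_i\}$ of $\h_L$. The summand $M(1)\otimes e^\alpha$ is
irreducible under the operators $h(m)$, and $h(0)$ acts on it as $(h,\alpha)$.

For $f\in\Hom(L,\C^\times)$, let $\sigma_f$ be the automorphism acting as
$f(\alpha)$ on $M(1)\otimes e^\alpha$. Every automorphism fixing $\h_L$
pointwise is of this form. Indeed, it acts on each summand by a scalar, by
Schur's lemma, and the scalars are multiplicative since
$Y(e^\alpha,z)e^\beta\ne0$.

Let $\theta_L$ be the involution of $V_L$ induced by $-1$ on $\h_L$ and by
$a\mapsto a^{-1}\kappa^{(\bar a,\bar a)/2}$ on $\hat L$, and let $V_L^\pm$ be
its eigenspaces. We have $\theta_L\sigma_f=\sigma_f^{-1}\theta_L$. In
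particular, $\sigma_f$ acts on $V_L^+$ if $f\in\Hom(L,\{\pm1\})$.

\begin{lem}\label{Cartan}
If a VOA $V$ contains $V_L$ and has the same conformal vector, then $\h_L$ is a
Cartan subalgebra of $V_1$. In particular, this holds for $V=V_L$.
\end{lem}
\begin{proof}
The subalgebra $\h_L$ is abelian. For $v\in V_1$, we have
$$v=\omega(1)v=\frac12\sum_i h_i(0)^2v+\sum_i h_i(-1)h_i(1)v.$$
The second sum lies in $\h_L$, since $h_i(1)v\in\C\1$. If $v$ normalizes $\h_L$,
then the first sum vanishes, and so $v\in\h_L$.
\end{proof}

\begin{lem}[cf.\ {\cite[Appendix D]{DGH}}]\label{Conj}
An automorphism $g$ of $V_L$ which acts as $-1$ on some Cartan subalgebra of
$(V_L)_1$ is conjugate to $\theta_L$.
\end{lem}
\begin{proof}
After conjugation, the Cartan subalgebra is $\h_L$. Then $g=\sigma_f\theta_L$
for some $f$. As $L$ is free, $f=s^2$ with $s\in\Hom(L,\C^\times)$, and
$g=\sigma_s\theta_L\sigma_s^{-1}$.
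\end{proof}

\subsection{Irreducible modules for $V_L^+$}
Each coset $\lambda+L\in L^*/L$ gives an irreducible $V_L$-module
$V_{\lambda+L}$. If $2\lambda\in L$, then this module carries an involution
$\theta$ with $\theta Y(v,z)\theta=Y(\theta_Lv,z)$, whose eigenspaces are
denoted by $V_{\lambda+L}^\pm$.

Set $J=\{a^{-1}\theta_L(a)\mid a\in\hat L\}$. Then $\hat L/J$ is an extension of
$L/2L$ by $\langle\kappa\rangle$. Let $T$ range over its irreducible modules on
which $\kappa=-1$, and let $d_L$ be their number. These modules are determined
by their central characters and all have the same dimension
(\cite[Theorem 5.5.1]{FLM}). Thus
\begin{equation}\label{dL}
d_L(\dim T)^2=2^n,
\end{equation}
and $d_L$ is a power of $2$. Each $T$ gives a $\theta_L$-twisted module
$V_L^T=S\otimes T$, where $S$ is the symmetric algebra on the $h(-m)$ with
$h\in\h_L$ and $m\in\frac12+\Z_{\ge0}$. Its parts $V_L^{T,+}$ and $V_L^{T,-}$ of
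even and odd degree in $S$ have lowest weights $n/16$ and $n/16+1/2$.

The following classification is the one substantial result that we quote. It is
also the starting point of \cite{Sh12}.

\begin{thm}[\cite{DN2,AD}; see also {\cite[Section 2.1]{Sh04}}]\label{List}
The irreducible $V_L^+$-modules are, up to isomorphism,
$$V_{\lambda+L}^\pm\ \ (2\lambda\in L),\qquad V_{\mu+L}\ \ (2\mu\notin L),
\qquad V_L^{T,\pm},$$
where $\lambda+L,\mu+L\in L^*/L$. The only repetitions in this list are
$V_{\mu+L}\cong V_{-\mu+L}$.
\end{thm}

We say that the modules $V_L^{T,\pm}$ are {\it of twisted type for $L$}, and
that the others are {\it of untwisted type for $L$}.

\begin{lem}[cf.\ {\cite[Proposition 2.9 and Lemma 3.6]{Sh04}}]\label{Act}
Under the action of $\Aut(V_L^+)$, the following hold.
\begin{enumerate}
\item If $\lambda\in L^*\setminus L$ and $2\lambda\in L$, then
$[V_{\lambda+L}^+]$ and $[V_{\lambda+L}^-]$ lie in one orbit.
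\item For a fixed sign $\varepsilon$, the $d_L$ classes $[V_L^{T,\varepsilon}]$
lie in one orbit.
\end{enumerate}
\end{lem}
\begin{proof}
(1): There is $\beta\in L^*$ with $(\beta,\lambda)\in\frac12+\Z$. Set
$f=(-1)^{(\beta,\cdot)}\in\Hom(L,\{\pm1\})$. The operator
$F=\exp(\pi\sqrt{-1}\beta(0))$ on $V_{\lambda+L}$ satisfies
$FY(v,z)=Y(\sigma_fv,z)F$ and $F^2=-1$. Hence $\theta F=F^{-1}\theta=-F\theta$,
and $F$ is an isomorphism from $V_{\lambda+L}^+$ to
$V_{\lambda+L}^-\circ\sigma_f$.

(2): The central characters of two modules $T$ and $T'$ differ by a character of
a subgroup of $L/2L$. Extend it to a character $f$ of $L/2L$, so that
$T'\cong T\otimes f$. The vertex operator of $u\otimes e^\alpha$ on $S\otimes T$
is the tensor product of an operator on $S$, independent of $T$, and the action
of $e^\alpha$ on $T$. Hence
$V_L^{T,\varepsilon}\circ\sigma_f\cong V_L^{T',\varepsilon}$.
\end{proof}

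We need only the leading asymptotics of the characters. Let
$\eta(q)=q^{1/24}\prod_{m\ge1}(1-q^m)$, and set
$$\gamma(X)=\lim_{t\to+0}2t^{n/2}\eta(q)^n\ch_X(q),\qquad q=e^{-2\pi t}.$$
This number depends only on $\ch_X$ and the central charge $n$. The ratio
$\gamma(X)/\gamma(V_L^+)$ is the quantum dimension of $X$ (cf.\ \cite{DJX}).

\begin{lem}\label{Size}
For the modules in Theorem \ref{List}, we have
$$\gamma(V_{\lambda+L}^\pm)=|L^*/L|^{-1/2},\qquad
\gamma(V_{\mu+L})=2|L^*/L|^{-1/2},\qquad
\gamma(V_L^{T,\pm})=d_L^{-1/2}.$$
\end{lem}
\begin{proof}
By the construction of the modules, $\eta^n\ch_{V_{\mu+L}}=\Theta_{\mu+L}$ and
\begin{align*}
2\eta^n\ch_{V_{\lambda+L}^\pm}&=\Theta_{\lambda+L}\pm\delta_{\lambda+L,L}
\prod_{m\ge1}\Big(\frac{1-q^m}{1+q^m}\Big)^n,\\
2\eta^n\ch_{V_L^{T,\pm}}&=(\dim T)\,q^{n/16}\bigg(
\prod_{m\ge1}\Big(\frac{1-q^m}{1-q^{m-1/2}}\Big)^n\pm
\prod_{m\ge1}\Big(\frac{1-q^m}{1+q^{m-1/2}}\Big)^n\bigg).
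\end{align*}
The products following $\pm$ lie between $0$ and $1$, so they do not affect the
limit. For any $x$, the quantity $|L^*/L|^{1/2}t^{n/2}\Theta_{x+L}(q)$ is a
Riemann sum converging to $\int_{\R^n}e^{-\pi(v,v)}dv=1$. This gives the first
two values. Likewise, by Gauss's identity \cite[Corollary 2.10]{An},
$$q^{1/16}\prod_{m\ge1}\frac{1-q^m}{1-q^{m-1/2}}=\sum_{k\in\Z}q^{(k+1/4)^2}
\sim(2t)^{-1/2}.$$
So the third value is $2^{-n/2}\dim T$, which equals $d_L^{-1/2}$ by (\ref{dL}).
\end{proof}

\section{Isomorphisms among the VOAs $V_L$ and $V_L^+$}
Throughout this section, $L$ and $N$ are even lattices of rank $n$. Assuming
equal ranks loses nothing, since the rank is the central charge.

\subsection{VOAs $V_L$}
We begin with a well-known fact and its usual proof (cf.\ \cite{DN1,Sh12}).

\begin{pro}\label{Lat}
If $V_L\cong V_N$, then $L\cong N$.
\end{pro}
\begin{proof}
By the conjugacy of Cartan subalgebras, some isomorphism maps $\h_L$ onto
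$\h_N$. It is an isometry there, because $h(1)h'=(h,h')\1$. It maps $L$ onto
$N$, because these are the sets of joint eigenvalues of the operators $h(0)$.
\end{proof}

\subsection{VOAs $V_L^+$}
In this subsection, we prove the main theorem. The first two lemmas will supply
the exceptional isomorphism; they are a form of the $\mathfrak{sl}_2$ argument
of \cite[Chapter 11]{FLM}.

\begin{lem}\label{Rot}
Let $\alpha_1,\dots,\alpha_r$ be mutually orthogonal roots of $L$, and let
$\mathfrak a$ be their orthogonal complement in $\h_L$. Then $\theta_L$ is
conjugate to an automorphism $g$ which fixes each $\alpha_i$, negates each
$e^{\alpha_i}$, and acts as $-1$ on $\mathfrak a$.
\end{lem}
\begin{proof}
The subalgebras
$\mathfrak s_i=\C\alpha_i+\C e^{\alpha_i}+\C e^{-\alpha_i}\cong\mathfrak{sl}_2$
of $(V_L)_1$ commute with each other and with $\mathfrak a$. On $\mathfrak s_i$,
the involution $\theta_L$ has eigenvalues $1,-1,-1$ and fixes the semisimple
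element $x_i=e^{\alpha_i}+\theta_L(e^{\alpha_i})$. Choose
$\rho_i\in\langle\exp(u(0))\mid u\in\mathfrak s_i\rangle$ with
$\rho_i(\C\alpha_i)=\C x_i$, and set $\rho=\rho_1\cdots\rho_r$. Then
$g=\rho^{-1}\theta_L\rho$ acts as $-1$ on $\mathfrak a$, preserves
$\mathfrak s_i$ and fixes $\alpha_i$. So it preserves the root spaces
$\C e^{\pm\alpha_i}$ of $\mathfrak s_i$, and it must act on them as $-1$.
\end{proof}

\begin{lem}\label{Frame}
Let $K$ be a sublattice of index $2$ in $L$. If $L\setminus K$ contains a frame
$\{\alpha_1,\dots,\alpha_n\}$, then $V_L^+\cong V_K$.
\end{lem}
\begin{proof}
The involution $g$ of Lemma \ref{Rot} fixes $\h_L$ pointwise. Hence
$g=\sigma_f$ for some $f\in\Hom(L,\{\pm1\})$ with all $f(\alpha_i)=-1$, and
$V_L^+\cong V_L^g=V_{\ker f}$. Let $f'$ be the character of $L$ with kernel $K$.
Then $f'/f$ is trivial on $\bigoplus_i\Z\alpha_i$, which is the kernel of
\begin{equation}\label{Code}
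L\to\F_2^n,\qquad v\mapsto\big((v,\alpha_i)\bmod 2\big)_i.
\end{equation}
So there is a subset $I\subset\{1,\dots,n\}$ such that, for all $v\in L$,
$$f'(v)=f(v)\prod_{i\in I}(-1)^{(v,\alpha_i)}
=f\Big(v-\sum_{i\in I}(v,\alpha_i)\alpha_i\Big).$$
Thus the product of the reflections in the $\alpha_i$, $i\in I$, maps $K$ onto
$\ker f$.
\end{proof}

The next proposition is step (i) of the Introduction.

\begin{pro}\label{Key}
Identify $V_L^+$ with $V_N^+$ by any isomorphism. If $V_N^-$ is then of
untwisted type for $L$, then $L\cong N$.
\end{pro}
\begin{proof}
Set $W=V_L^+=V_N^+$. By Proposition \ref{Lat}, it suffices to show
$V_L\cong V_N$. Lemma \ref{Size} for $N$ gives $\gamma(V_N^-)=\gamma(W)$. The
same lemma for $L$ then excludes the modules $V_{\mu+L}$, so
$V_N^-\cong V_{\lambda+L}^\varepsilon$ with $2\lambda\in L$. If $\lambda\in L$,
then $V_N^-\cong V_L^-$ because its lowest weight is $1$, and $V_N\cong V_L$ by
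Lemma \ref{Ext}.

Assume $\lambda\notin L$. The weights of $V_N^-$ are integers, so
$(\lambda,\lambda)\in2\Z$, and $P=L\cup(\lambda+L)$ is an even lattice. Let
$\sigma$ be the involution of $V_P=V_L\oplus V_{\lambda+L}$ which is $1$ on the
first summand and $-1$ on the second. The involutions $\theta_P$ and
$\sigma\theta_P$ both extend $\theta_L$, and they differ by a sign on
$V_{\lambda+L}$. So one of them, say $\tau$, satisfies
$V_P^\tau=W\oplus V_{\lambda+L}^\varepsilon$. By Lemma \ref{Ext}, we may
identify this VOA with $V_N=W\oplus V_N^-$. Now $\h_L\subset V_L^-$ and
$\h_N\subset V_N^-\subset V_{\lambda+L}$, and therefore
$$V_P^\sigma=V_L,\qquad V_P^\tau=V_N,\qquad
\tau|_{\h_L}=-1,\qquad\sigma|_{\h_N}=-1.$$
By Lemma \ref{Cartan}, both $\h_L$ and $\h_N$ are Cartan subalgebras of
$(V_P)_1$. By Lemma \ref{Conj}, $\sigma$ and $\tau$ are conjugate in
$\Aut(V_P)$. Hence $V_L\cong V_N$.
\end{proof}

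\begin{thm}[{\cite[Theorem 3.9]{Sh12}}]\label{Main}
We have $V_L^+\cong V_N^+$ if and only if either $L\cong N$, or $n=16$ and both
$L$ and $N$ are unimodular.
\end{thm}
\begin{proof}
For the ``if'' part, we need only compare $E_8^2$ and $D_{16}^+$. Both contain
$$K=(D_8\oplus D_8)+\Z(\tfrac12,\dots,\tfrac12)$$
with index $2$. The set $D_{16}^+\setminus K$ contains the frame
$\{\epsilon_i\pm\epsilon_{i+8}\mid1\le i\le8\}$, where $\{\epsilon_i\}$ is the
standard basis of $\R^{16}$. The set $E_8^2\setminus K$ contains the frame
formed by the vectors $(u,0)$ and $(0,u)$, where $u$ runs over the rows of
$\frac12\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes3}$.
By Lemma \ref{Frame}, $V_{E_8^2}^+\cong V_K\cong V_{D_{16}^+}^+$.

For the converse, suppose that $W=V_L^+=V_N^+$ and $L\not\cong N$. Let $Q_L$ and
$Q_N$ be the orbits of $[V_L^-]$ and $[V_N^-]$ under $\Aut(W)$. Every member
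$[X]$ of either orbit has lowest weight $1$, and $\gamma(X)=\gamma(W)$ by Lemma
\ref{Size}. We count $Q_N$ in two ways.

{\it Counting with $L$.} Replacing $V_N^-$ by $V_N^-\circ g$, $g\in\Aut(W)$,
amounts to changing the identification of $V_L^+$ with $V_N^+$. So by
Proposition \ref{Key}, every member of $Q_N$ has the form
$[V_L^{T,\varepsilon}]$. Its lowest weight is $1$, whence
$(n,\varepsilon)=(16,+)$ or $(8,-)$. By Lemma \ref{Act} (2),
\begin{equation}\label{Orbit}
Q_N=\{\text{classes of twisted type for $L$ with lowest weight $1$}\},
\end{equation}
and $|Q_N|=d_L$. Since $\gamma(V_L^{T,\varepsilon})=\gamma(W)$, Lemma \ref{Size}
gives $d_L=|L^*/L|$. Thus $|Q_N|=|L^*/L|$, and this number is a power of $2$.

{\it Counting with $N$.} By (\ref{Orbit}), $[V_L^-]\notin Q_N$, so the orbits
$Q_L$ and $Q_N$ are disjoint. By (\ref{Orbit}) with $L$ and $N$ interchanged,
$Q_L$ contains every class of twisted type for $N$ with lowest weight $1$. Hence
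all members of $Q_N$ are of untwisted type for $N$. By Lemma \ref{Size}, they
have the form $[V_{\lambda+N}^\pm]$. Exactly one of them, namely $[V_N^-]$, has
$\lambda\in N$. By Lemma \ref{Act} (1), the others come in pairs
$[V_{\lambda+N}^+]$, $[V_{\lambda+N}^-]$. Thus $|Q_N|$ is odd.

It follows that $|L^*/L|=1$, and by symmetry $|N^*/N|=1$. If $n=8$, then
$L\cong E_8\cong N$, contrary to our assumption. Therefore $n=16$.
\end{proof}

\subsection{VOAs $V_L$ and $V_L^+$}
In this subsection, codes appear because they occur in the statements. Fix a
frame $\{\alpha_1,\dots,\alpha_n\}$ of $\R^n$. For a doubly-even code
$C\subset\F_2^n$, Construction A gives the even lattice
$$\LL(C)=\Big\{\frac12\sum_ix_i\alpha_i\ \Big|\ x\in\Z^n,\ (x\bmod2)\in C\Big\}.$$
Construction B gives the sublattice $\LL^+(C)$ defined by $\sum_ix_i\in4\Z$. It
has index $2$ and contains no $\alpha_i$. So Lemma \ref{Frame} yields the
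isomorphism of \cite[Chapter 11]{FLM}:
\begin{equation}\label{AB}
V_{\LL(C)}^+\cong V_{\LL^+(C)}.
\end{equation}
The following proof is independent of Section 1.4 and of Theorem \ref{Main}. For
unimodular lattices, compare \cite[Proposition 6.5 and Lemma 6.6]{DGM}, where
the weight one Lie algebra is also used.

\begin{thm}[{\cite[Theorem 3.10]{Sh12}}]\label{Mixed}
We have $V_L^+\cong V_N$ if and only if $L\cong\LL(C)$ and $N\cong\LL^+(C)$ for
some doubly-even code $C$.
\end{thm}
\begin{proof}
The ``if'' part is (\ref{AB}). Conversely, suppose $V_L^+\cong V_N$. Let
$\{\alpha_1,\dots,\alpha_r\}$ be a maximal set of mutually orthogonal roots of
$L$, let $\mathfrak t\subset\h_L$ be its span, and take $g$ as in Lemma
\ref{Rot}. Since $\mathfrak t$ is abelian and acts semisimply on $(V_L)_1$, its
normalizer equals its centralizer. By maximality no root is orthogonal to
$\mathfrak t$, so this centralizer is $\h_L$. The $g$-fixed part of $\h_L$ is
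$\mathfrak t$. Hence $\mathfrak t$ is a Cartan subalgebra of
$(V_L^g)_1\cong(V_N)_1$, and $r=\dim\h_N=n$.

Thus $L$ has a frame, and $L=\LL(C)$, where $C$ is the image of (\ref{Code}).
The code $C$ is doubly-even since $L$ is even. By (\ref{AB}),
$V_N\cong V_{\LL^+(C)}$, and Proposition \ref{Lat} gives $N\cong\LL^+(C)$.
\end{proof}

In \cite{Sh12}, part of the proof of the lattice analogue of Theorem \ref{Main}
is reused for VOAs. We can now go in the opposite direction.

\begin{cor}[\cite{KKM}, {\cite[Theorem 2.7]{Sh12}}]
Two doubly-even codes $C$ and $D$ of length $n$ satisfy
$\LL^+(C)\cong\LL^+(D)$ if and only if they are equivalent, or $n=16$ and both
are self-dual.
\end{cor}
\begin{proof}
By (\ref{AB}), Proposition \ref{Lat} and Theorem \ref{Main}, we have
$\LL^+(C)\cong\LL^+(D)$ exactly when $\LL(C)$ and $\LL(D)$ are isomorphic or are
both unimodular of rank $16$. The lattice $\LL(C)$ is unimodular exactly when
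$C$ is self-dual.

It remains to see that $\LL(C)$ determines $C$. By (\ref{Code}), it suffices to
show that the Weyl group of its roots is transitive on frames. Every frame meets
every irreducible component of the root system, and the roots of one component
are conjugate. So we may assume that two given frames share a root, and apply
induction to the roots orthogonal to it.
\end{proof}

\end{document}
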